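\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EG}{\mathbb E_{\mathcal G}}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\nl}[1]{\|#1\|_{(\lambda)}}
\DeclareMathOperator{\Tr}{Tr}

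\title[Collapse of rotating 2D focusing Bose gases]{Collapse of rotating 2D focusing Bose gases\\ for all scaling exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ bosons in a rotating 2D harmonic trap, with pair potential $-a_N(N-1)^{-1}N^{2\beta}w(N^\beta x)$, $w\ge0$. We first show that, for radial non-increasing $w$, the ground state does not depend on the speed of rotation, whatever $N$ and the coupling. We then take $a_N=a_*-N^{-\alpha}$, with $a_*$ the Gagliardo--Nirenberg constant, and find the energy and the blow-up profile for all $\beta>0$ and all $0<\alpha\le\infty$. Lewin, Nam and Rougerie justified the Gross--Pitaevskii description for $\alpha<\min\{4\beta/5,2(1-2\beta)\}$. For $w$ with a finite second moment, we prove that it holds if and only if $\alpha<\min\{4\beta/3,1\}$. Otherwise the collapse is stopped by the range of the interaction, and correlations may bind the gas into a droplet. At fixed rotation, condensation is complete when $\min\{\alpha,\beta\}<1$ and absent when $\min\{\alpha,\beta\}\ge1$.
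\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In two dimensions, the kinetic energy of a Bose--Einstein condensate and its contact interaction scale in the same way. Gross--Pitaevskii (GP) theory therefore predicts that a trapped attractive gas shrinks to a point when the coupling reaches a critical value $a_*$. Near this value the two main terms of the energy almost cancel, and effects which are usually negligible can decide the size of the cloud. One of them is the range of the interaction. Another is the correlation between particles, which is expected to produce self-bound droplets~\cite{HS,Petrov}. Attractive gases also react to rotation in a special way: their angular momentum is expected to be carried by the center of mass, as was found at weak coupling in~\cite{WGS}.

The collapse of GP minimizers was described by Guo and Seiringer~\cite{GS}, and by Lewin, Nam and Rougerie~\cite{LNR} at a fixed speed of rotation $\Omega<1$. Guo, Luo and Yang~\cite{GLY} proved that a fixed rotation has no effect on the minimizer when $a$ is close enough to $a_*$. Dinh, Nguyen and Rougerie~\cite{DNR} treated the limit $\Omega\to1$.

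For $N$ particles with an interaction of range $N^{-\beta}$ and a \emph{fixed} coupling $a<a_*$, GP theory was derived in~\cite{LNR2,NR} under restrictions on $\beta$, and for all $\beta$ by Junge and Visconti~\cite{JV}. In the regime of collapse $a_N=a_*-N^{-\alpha}$, condensation on the GP profile was proved in~\cite[Theorem~2.3]{LNR} for
\begin{equation}\label{eq:old}
0<\alpha<\min\{4\beta/5,\,2(1-2\beta)\},
\end{equation}
which forces $\beta<1/2$ and $\alpha<1/3$. The same condition appears in~\cite{DNR}, and we know of no better one. See~\cite{NgR,LLW} for related models with three-body forces. The dilute case $\beta>1/2$ and the critical case $a_N=a_*$ are raised in~\cite[Remark~2.4]{LNR}.

We prove two results. The first is exact: for a radial non-increasing interaction, the many-body ground state is the same for all $0\le\Omega<1$. The same then holds for GP minimizers, at every $a<a_*$. The second describes the collapse for all exponents $(\alpha,\beta)$, including $a_N=a_*$. In particular it replaces~\eqref{eq:old} by a necessary and sufficient condition.

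The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:rot} and~\ref{sec:collapse}. Appendix~\ref{sec:window} deals with couplings at a distance of order $(\log N)/N$ from $a_*$.

\section{Models and main results}\label{sec:results}

\subsection{Independence of the speed of rotation}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Let $x^\perp=(-x_2,x_1)$, $L=-ix^\perp\cdot\nabla$ and $h_\Omega=-\Delta+|x|^2-2\Omega L$. On the symmetric functions in $L^2(\R^{2N})$ we consider
\[
H_{N,\Omega}=\sum_{j=1}^N(h_\Omega)_{x_j}-\frac a{N-1}\sum_{i<j}w_N(x_i-x_j),\qquad w_N(x)=N^{2\beta}w(N^\beta x),
\]
where $\beta>0$ and
\[
w(x)=w(-x)\ge0,\qquad w\in L^\infty(\R^2),\qquad \int_{\R^2}w=1.
\]
The ground state energy per particle is $E^{\rm Q}_{\Omega,a}(N)=N^{-1}\inf\sigma(H_{N,\Omega})$. The GP energy $E^{\rm GP}_\Omega(a)$ is the infimum of
\[
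\cE^{\rm GP}_{\Omega,a}(u)=\ps{u,h_\Omega u}-\frac a2\|u\|_4^4
\]
over normalized functions in $\Sigma=\{u\in H^1(\R^2):\ |x|u\in L^2\}$. The critical coupling $a_*$ is the best constant in
\begin{equation}\label{eq:GN}
\frac{a_*}2\|u\|_4^4\le\|\nabla u\|^2\|u\|^2 .
\end{equation}
Finally, $\LL=\sum_jL_{x_j}$ is the total angular momentum.

\begin{theorem}[\textbf{Ground states do not feel the rotation}]\label{thm:rot}\mbox{}\\
Let $w$ be radial and non-increasing. For all $N\ge2$ and $a\ge0$,
\begin{equation}\label{eq:yrast}
\boxed{H_{N,0}\ge NE^{\rm Q}_{0,a}(N)+2|\LL|.}
\end{equation}
For every $0\le\Omega<1$, the ground state of $H_{N,\Omega}$ is therefore unique and equal to that of $H_{N,0}$. Furthermore,
\[
\boxed{E^{\rm GP}_\Omega(a)=E^{\rm GP}_0(a)\qquad\text{for all }0<a<a_*,\ 0\le\Omega\le1,}
\]
and these two problems have the same minimizers when $\Omega<1$.
\end{theorem}

\begin{remark}\mbox{}\\
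(i) In complex coordinates, multiplying the ground state by $(z_1+\dots+z_N)^m$ gives equality in~\eqref{eq:yrast}. The lowest energy at each angular momentum is thus reached by exciting the center of mass. This confirms the picture of~\cite{WGS} at any strength of the interaction.

\smallskip\noindent
(ii) For one-body problems in a constant magnetic field, symmetry results were obtained by other methods in~\cite{AHS,Erdos}, and recently for the polaron in~\cite{WZ}.\hfill$\diamond$
\end{remark}

\subsection{Collapse of the many-body ground state}

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ and $q=Q/\|Q\|$. Then $a_*=\|Q\|^2$ and $\|\nabla q\|^2=\frac{a_*}2\|q\|_4^4=1$. The non-negative normalized optimizers of~\eqref{eq:GN} are the functions $q_{\lambda,y}=\lambda q(\lambda(\cdot-y))$, see~\cite{W83,Kwong}. We put $q_\lambda=q_{\lambda,0}$ and
\[
A=\int|x|^2q^2,\qquad B=\frac{a_*}8\,\|\nabla(q^2)\|^2\int|x|^2w .
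\]
The size of the cloud will be determined by the function
\begin{equation}\label{eq:f}
\boxed{f_N(\lambda)=\Big(\frac{a_*-a_N}{a_*}-\frac{a_*}{8\pi}\frac{\log N}N\Big)\lambda^2+\frac A{\lambda^2}+BN^{-2\beta}\lambda^4 .}
\end{equation}
It is strictly convex in $\lambda^2$, and we call $\lambda_N>0$ its minimizer. Two of its terms are absent from GP theory. The logarithm comes from correlations, and the last term from the range of $w_N$. We denote by $\gamma^{(k)}_\Psi$ the $k$-particle density matrix of $\Psi$, with trace one.

\begin{theorem}[\textbf{Collapse and condensation for all exponents}]\label{thm:main}\mbox{}\\
Assume that $\int|x|^2w<\infty$. Let $\beta>0$, $0<\alpha\le\infty$ and $a_N=a_*-N^{-\alpha}$, where $\alpha=\infty$ means $a_N=a_*$. For any sequence $0\le\Omega_N<1$,
\begin{equation}\label{eq:energy}
\boxed{E_N:=E^{\rm Q}_{\Omega_N,a_N}(N)=(1+o(1))\,f_N(\lambda_N).}
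\end{equation}
Let $\Psi_N$ be any ground state of $H_{N,\Omega_N}$.

\smallskip\noindent
{\rm(a)} Let $\min\{\alpha,\beta\}<1$, in which case $E_N\to0$. Assume either that $w$ is radial and non-increasing, or that $E_N^2=o(1-\Omega_N)$; the latter holds for a fixed rotation. Then for all $k\ge1$,
\begin{equation}\label{eq:BEC}
\boxed{\lim_{N\to\infty}\Tr\Big|\gamma^{(k)}_{\Psi_N}-|q_{\lambda_N}^{\otimes k}\rangle\langle q_{\lambda_N}^{\otimes k}|\Big|=0.}
\end{equation}
{\rm(b)} If $\min\{\alpha,\beta\}\ge1$, the largest eigenvalue of $\gamma^{(1)}_{\Psi_N}$ tends to $0$.
\end{theorem}

Minimizing~\eqref{eq:f} gives three regimes, with the following equivalents.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
&\text{exponents}&\lambda_N^2&f_N(\lambda_N)\\\hline
\text{I}&\alpha<\min\{4\beta/3,1\}&\sqrt{a_*A}\,N^{\alpha/2}&2\sqrt{A/a_*}\,N^{-\alpha/2}\\
\text{II}&4\beta/3<\min\{\alpha,1\}&(\frac A{2B})^{1/3}N^{2\beta/3}&\frac32(2A^2B)^{1/3}N^{-2\beta/3}\\
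\text{III}&1\le\min\{\alpha,4\beta/3\}&\frac{a_*}{16\pi B}N^{2\beta-1}\log N&-\frac{a_*^2}{256\pi^2B}N^{2\beta-2}(\log N)^2
\end{array}
\]
On the remaining segment $\alpha=4\beta/3<1$, the quantities $N^{-\alpha/2}\lambda_N^2$ and $N^{\alpha/2}f_N(\lambda_N)$ converge to the minimizer and the minimum of $x/a_*+A/x+Bx^2$.

\begin{remark}\label{rem:main}\mbox{}\\
(i) The first line of the table is the GP prediction. Hence the conclusions of~\cite[Theorem~2.3]{LNR} hold \emph{if and only if}
\[
\alpha<\min\{4\beta/3,\,1\}.
\]
At $a_N=a_*$ the system is in regime II for $\beta<3/4$, and in regime III for $\beta\ge3/4$. In regime III the gas is self-bound. In case (b) it still has the shape $q_{\lambda_N}$ around a random center, see~\eqref{eq:profile}, but it is smaller than the zero-point motion of its center of mass.

\smallskip\noindent
(ii) If we only assume $\int|x|w<\infty$, as in~\cite{LNR}, the theorem holds with $B$ replaced by $0$ for all $\beta>0$ and $\alpha<\min\{4\beta/5,1\}$. This is shown at the end of Section~\ref{sec:collapse}.

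\smallskip\noindent
(iii) When $w$ is not radial non-increasing, we do not know whether the condition on $\Omega_N$ in (a) is needed. In the range~\eqref{eq:old}, a different sufficient condition, sometimes weaker than ours, is given in~\cite{DNR}.\hfill$\diamond$
\end{remark}

To prove Theorem~\ref{thm:rot} we write the heat kernel as a mixture of log-concave kernels. Expanding an attractive interaction into a mixture is familiar from the polaron~\cite{MV}, and symmetries were used to improve Poincar\'e inequalities for log-concave measures in~\cite{CFM}.

For Theorem~\ref{thm:main} we condition on the positions of a small fraction of the particles. Splitting the particles into groups goes back to L\'evy-Leblond~\cite{LL}. Conditioning on measurements underlies the de Finetti theorem of Brand\~ao and Harrow~\cite{BH}, which was applied to attractive gases in~\cite{NR}. Here no de Finetti theorem is used. We show that the field felt by one particle is its conditional mean plus a small noise, and we compute the effect of this noise to second order.

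\section{Independence of the rotation: proof of Theorem~\ref{thm:rot}}\label{sec:rot}

We work on $L^2(\R^{2N})$ without symmetry. This does not change the lowest eigenvalue of $H_{N,0}$, whose ground state is unique and positive. The operator $\LL$ generates the simultaneous rotations of all the particles and commutes with $H_{N,0}$. We say that $f$ has \emph{charge} $m\in\mathbb Z$ if $\LL f=mf$.

\subsubsection*{\bfseries Step 1. A Poincar\'e inequality at fixed charge}

\begin{lemma}[\textbf{Poincar\'e inequality}]\label{lem:poinc}\mbox{}\\
Let $W$ be a smooth real function of charge $0$ with ${\rm Hess}\,W\ge2$. If $f\in L^2(e^{-W})$ has charge $m$, then
\[
\int|\nabla f|^2e^{-W}\ge2|m|\int|f|^2e^{-W}.
\]
\end{lemma}

\begin{proof}
The operator $\cD=-\Delta+\nabla W\cdot\nabla\ge0$ on $L^2(e^{-W})$ is essentially self-adjoint on $C_c^\infty$ and preserves the charge. Let $e_m\ge0$ be the bottom of its spectrum at charge $m$. If $f\in C_c^\infty$ has charge $m$, the components $2^{-1/2}(\partial_{x_{j,1}}\pm i\partial_{x_{j,2}})f$ of its gradient have charge $m\pm1$. Bochner's formula gives
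\[
\int|\cD f|^2e^{-W}\ge\int\big(|{\rm Hess}\,f|^2+2|\nabla f|^2\big)e^{-W}\ge\big(2+\min\{e_{m-1},e_{m+1}\}\big)\int\bar f\,\cD f\,e^{-W}.
\]
The kernel of $\cD$ consists of constants. For $m\ne0$ the spectral theorem thus yields $e_m\ge2+\min\{e_{m-1},e_{m+1}\}$. By induction on $k$, we get $e_m\ge2k$ whenever $|m|\ge k$.
\end{proof}

\subsubsection*{\bfseries Step 2. Expansion of the heat kernel}

Let $H^{\rm osc}=\sum_j(h_0)_{x_j}$ and $g=\exp(-\sum_j|x_j|^2/2)$. By the layer cake formula, $H^{\rm osc}-H_{N,0}$ is the integral, against a finite positive measure, of indicator functions of sets $K=\{|x_i-x_j|<r\}$. These sets are convex and rotation invariant. The Dyson series then expresses $e^{-TH_{N,0}}$ as the integral, against a finite positive measure, of operators
\[
U=e^{-t_kH^{\rm osc}}\one_{K_k}\cdots\one_{K_1}e^{-t_0H^{\rm osc}},\qquad t_i>0,\quad t_0+\dots+t_k=T.
\]
We claim that, if $|f|\le1$ and $f$ has charge $m$,
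\begin{equation}\label{eq:U}
|\ps{fg,Ufg}|\le e^{-2|m|T}\ps{g,Ug}.
\end{equation}

We view $U$ as an evolution on $[0,T]$, in which the heat flow is interrupted at $k$ times by a multiplication. Let $\phi_t$ and $\psi_t$ be the evolutions of $g$ and $fg$, so that $|\psi_t|\le\phi_t$. Let $\chi_t$ be the adjoint (backward) evolution with $\chi_T=g$. By Mehler's formula, $g^{-1}e^{-tH^{\rm osc}}g$ is a multiple of a Gaussian convolution followed by a dilation. It preserves log-concavity by Pr\'ekopa's theorem~\cite{Prekopa}, and so does $\one_K$. Between the interruptions, $\phi_t/g$ and $\chi_t/g$ are therefore smooth, positive, bounded, log-concave and of charge $0$. Hence Lemma~\ref{lem:poinc} applies to $e^{-W}=\phi_t\chi_t$ and to $f_t=\psi_t/\phi_t$, which has charge $m$.

Consider $I(t)=\int|f_t|^2\phi_t\chi_t$. This function is continuous, since at an interruption the factor $\one_K$ merely passes from $\chi_t$ to $|f_t|^2\phi_t$. At the other times,
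\[
(\partial_t+H^{\rm osc})(|f_t|^2\phi_t)=-2|\nabla f_t|^2\phi_t .
\]
We integrate this against $\chi_t$, placing all derivatives on $\chi_t$ and on a cut-off at infinity, which is then removed. This gives
\[
I'(t)=-2\int|\nabla f_t|^2\phi_t\chi_t\le-4|m|I(t).
\]
Since $I(0)\le\ps{g,Ug}$ and $|\ps{fg,Ufg}|^2\le(\int g|\psi_T|)^2\le I(T)\ps{g,Ug}$, we obtain~\eqref{eq:U}.

\subsubsection*{\bfseries Step 3. Conclusion}

Write $E=NE^{\rm Q}_{0,a}(N)$. Integrating~\eqref{eq:U}, we find
\[
\ps{fg,e^{-TH_{N,0}}fg}\le\|g\|^2e^{-(E+2|m|)T}\qquad\text{for all }T>0 .
\]
The spectral measure of $fg$ is thus supported in $[E+2|m|,\infty)$. Such functions are dense at charge $m$, which proves~\eqref{eq:yrast}. It follows that $H_{N,\Omega}-E\ge(1-\Omega)(H_{N,0}-E)$. As the ground state of $H_{N,0}$ has charge $0$, it is the unique ground state of $H_{N,\Omega}$ for $\Omega<1$.

For the GP problem we take $w$ Gaussian and $\beta=1/4$. Then $E^{\rm Q}_{0,a}(N)\ge E^{\rm GP}_0(a)-CN^{-1/2}$, by~\cite[proof of Proposition~4.1]{LNR}. For every normalized $u\in\Sigma$,
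\[
\cE^{\rm GP}_{1,a}(u)=\lim_{N\to\infty}N^{-1}\ps{u^{\otimes N},H_{N,1}u^{\otimes N}}\ge\liminf_{N\to\infty}E^{\rm Q}_{0,a}(N)\ge E^{\rm GP}_0(a).
\]
Therefore $\cE^{\rm GP}_{\Omega,a}(u)-E^{\rm GP}_0(a)\ge(1-\Omega)\big(\cE^{\rm GP}_{0,a}(u)-E^{\rm GP}_0(a)\big)$. The minimizers for $\Omega=0$ are real up to a constant phase, so they satisfy $\ps{u,Lu}=0$. The theorem follows.\qed

\section{Collapse of the many-body ground state: proof of Theorem~\ref{thm:main}}\label{sec:collapse}

In Steps 1 to 4 we only use that $a=a_N\to a_*$, and all estimates are uniform in $\Omega$. We set
\[
R=N^{-\beta},\qquad\delta_N=1-\frac a{a_*},\qquad\kappa=\frac{a_*}{4\pi},\qquad\ell(\lambda)=\log_+\frac1{R\lambda}.
\]
The energy at scale $\lambda$ and the size of the errors will be
\[
F_N(\lambda)=\Big(\delta_N-\frac{\kappa\ell(\lambda)}N\Big)\lambda^2+\frac A{\lambda^2}+BR^2\lambda^4,\qquad
g_N(\lambda)=\frac{\log N}N\lambda^2+\frac1{\lambda^2}+R^2\lambda^4 .
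\]
We write $\nl f^2=\|\nabla f\|^2+\lambda^2\|f\|^2$, $\hat f(p)=\int e^{-ip\cdot x}f$, $D(\rho)=\ps{\rho,w_N*\rho}$ and
\begin{equation}\label{eq:r}
r(\rho)=\frac a2\big(\|\rho\|^2-D(\rho)\big)=\frac a{8\pi^2}\int\big(1-\hat w(Rp)\big)|\hat\rho(p)|^2\,dp\ge0 .
\end{equation}
Note that
\begin{equation}\label{eq:taylor}
0\le1-\hat w(p)\le\frac12\int(p\cdot x)^2w(x)\,dx,
\end{equation}
with equality on the right up to $o(|p|^2)$ as $p\to0$. The Green function $G_\lambda$ of $-\Delta+\lambda^2$ satisfies $0\le G_\lambda(x)\le\frac1{2\pi}\log_+\frac1{\lambda|x|}+C$. As $w$ is bounded,
\begin{equation}\label{eq:green}
\|G_\lambda*w_N\|_\infty\le\frac{\ell(\lambda)}{2\pi}+C .
\end{equation}
Constants depend only on $w$ and the exponents, unless a subscript indicates otherwise.

\subsubsection*{\bfseries Step 1. Upper bound}

\begin{proposition}[\textbf{Trial state with one excited pair}]\label{prop:up}\mbox{}\\
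Uniformly in $1\le\lambda\le N^\beta$, we have $E_N\le F_N(\lambda)+o(1)g_N(\lambda)$.
\end{proposition}

\begin{proof}
Our trial state is real, so we may take $\Omega=0$. Let $v=q_\lambda$. The energy per particle of $v^{\otimes N}$ is $e=\delta_N\lambda^2+A\lambda^{-2}+r(v^2)$. By~\eqref{eq:taylor} and the radial symmetry of $q$, $r(v^2)\le(a/a_*)BR^2\lambda^4$.

Let $\mu=\lambda\log N$ and $\chi=G_\mu*w_N$. Then $\|\chi\|\le C/\mu$ and
\[
\|\nabla\chi\|^2\le I:=\int w_N\chi=\frac1{4\pi^2}\int\frac{\hat w(p)^2\,dp}{|p|^2+R^2\mu^2}=\frac{\ell(\lambda)}{2\pi}+O(\log\log N).
\]
With $\Pi=1-|v\rangle\langle v|$, define
\[
\phi_0(x,y)=\frac a{2\sqrt2}v(x)v(y)\chi(x-y),\qquad\phi=(\Pi\otimes\Pi)\phi_0 .
\]
We have $\|\phi\|\le\|\phi_0\|\le C/\log N$ and $\|x\phi\|\le C/\lambda$. In addition,
\[
\|\nabla_x\phi\|\le\|\nabla_x\phi_0\|+\lambda\|\phi_0\|\le\frac a{2\sqrt2}\|v\|_4^2\sqrt I+\frac{C\lambda}{\log N}.
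\]
Next, $(v^2*v^2)(x)\ge\|v\|_4^4-C\lambda^4|x|^2$, and $\lambda^4\int|x|^2w_N\chi\le C\lambda^2$ by~\eqref{eq:green} and $R\lambda\le1$. Also $\|(1-\Pi\otimes\Pi)w_N(x-y)v^{\otimes2}\|\le2\|w_N*v^2\|_\infty\le C\lambda^2$. Altogether,
\begin{equation}\label{eq:pair}
\ps{\phi,(h_0)_x\phi}\le\frac{a^2}8\|v\|_4^4I+C\lambda^2,\qquad
\ps{v^{\otimes2},w_N(x-y)\phi}\ge\frac a{2\sqrt2}\|v\|_4^4I-C\lambda^2 .
\end{equation}

We take $\Psi=v^{\otimes N}+\Phi$, where $\Phi=\binom N2^{-1/2}\sum_{i<j}\phi(x_i,x_j)\prod_{k\ne i,j}v(x_k)$. Then $\|\Psi\|^2=1+\|\phi\|^2\to1$ and
\[
2\ps{v^{\otimes N},H_{N,0}\Phi}=-a\sqrt{\tfrac{2N}{N-1}}\,\ps{v^{\otimes2},w_N(x-y)\phi}.
\]
The operator $w_N(x_1-x_2)\ge0$ commutes with $\sum_{k\ge3}\Pi_{x_k}$. Keeping only the component of $\Phi$ on which this sum equals $2$, we get $\sum_{i<j}\ps{\Phi,w_N(x_i-x_j)\Phi}\ge\binom{N-2}2D(v^2)\|\phi\|^2$. Hence
\[
\ps{\Phi,(H_{N,0}-Ne)\Phi}\le2\ps{\phi,(h_0)_x\phi}+2aD(v^2)\|\phi\|^2 .
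\]
With~\eqref{eq:pair} and $\|v\|_4^4=2\lambda^2/a_*$, we conclude that
\[
\ps{\Psi,(H_{N,0}-Ne)\Psi}\le-\frac{a^2}4\|v\|_4^4I+C\lambda^2=-\kappa\ell(\lambda)\lambda^2+o(\log N)\lambda^2 .\qedhere
\]
\end{proof}

\subsubsection*{\bfseries Step 2. Conditioning on a fraction of the particles}

Let $\Psi$ be a normalized symmetric function in the form domain. Let $(X_1,\dots,X_N)$ have law $|\Psi|^2$ and let $\cF_k=\sigma(X_1,\dots,X_k)$. Given $\cF_k$, all the $X_j$ with $j>k$ have the same density $\rho_k$, and $(\rho_k)_{k<N}$ is a martingale. The conditional wave function of the last particle is
\[
\psi=\frac{\Psi(X_1,\dots,X_{N-1},\cdot)}{\|\Psi(X_1,\dots,X_{N-1},\cdot)\|},\qquad u=|\psi|=\sqrt{\rho_{N-1}} .
\]
We have $\gamma^{(1)}_\Psi=\E|\psi\rangle\langle\psi|$ and
\begin{equation}\label{eq:split}
N^{-1}\ps{\Psi,H_{N,\Omega}\Psi}=\E\|\nabla u\|^2-\frac a2\E\,w_N(X_1-X_2)+\E\,\cT(\psi),
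\end{equation}
where $\cT(\psi)=\ps{\psi,h_\Omega\psi}-\|\nabla|\psi|\|^2$. By the diamagnetic inequality, $\cT(\psi)\ge(1-\Omega^2)\|xu\|^2$.

Fix a small $\eta>0$. Let $m=\lfloor\eta N\rfloor$ and $\cG=\cF_{2m}$, and write $\EG$ for the conditional expectation. We introduce the $\cG$-measurable quantities
\[
\rho=\rho_{2m}=\EG u^2,\qquad\bar u=\EG u,\qquad\lambda^2=\frac{a_*}2\|\rho\|^2,\qquad s=\EG\|\nabla u\|^2-\lambda^2,
\]
as well as $z=u-\bar u$ and $S=\E s$. From now on $\lambda$ is random. By convexity,
\begin{equation}\label{eq:jensen}
\bar u^2\le\rho,\qquad\|\nabla\bar u\|^2\le\lambda^2+s,\qquad\|\nabla\sqrt\rho\|^2\le\lambda^2+s .
\end{equation}
Observe that $s=\EG\ps{u,\cL u}$, where $\cL=-\Delta-a_*\rho+\lambda^2$. Since $0\le\rho\in L^1\cap L^2$ and the dimension is two, $\cL$ has a simple lowest eigenvalue below its essential spectrum $[\lambda^2,\infty)$. Let $\varphi>0$ be the normalized eigenfunction. Let $P_<$ be the projection onto momenta $|p|\le\eta^{-2}\lambda$, and $P_>=1-P_<$.

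\begin{lemma}[\textbf{Coercivity}]\label{lem:coer}\mbox{}\\
We have $\cL\ge0$ and
\[
\EG\|u-\varphi\|^2\le\frac{4s}{\lambda^2},\qquad\EG\nl z^2\le14s,\qquad\EG\nl{P_>z}^2\le(1+C\eta)s .
\]
\end{lemma}

\begin{proof}
For real $f$ and $\tau>0$, H\"older's inequality and~\eqref{eq:GN} give
\begin{equation}\label{eq:keller}
a_*\int\rho f^2\le\tau\|\nabla f\|^2+\frac{a_*}{2\tau}\|\rho\one_{f\ne0}\|^2\|f\|^2 .
\end{equation}
With $\tau=1$ and $\tau=1/2$ this shows that $\cL\ge0$ and $\cL\ge-\frac12\Delta-\lambda^2$.

We bound the second eigenvalue by the classical nodal domain argument. Suppose that $(-\Delta-a_*\rho)f=-\mu^2f$, with $f\ne0$ real and orthogonal to $\varphi$. Then $f$ changes sign. Testing the equation against $f_\pm$ and using~\eqref{eq:keller}, we get $\mu^2\le\frac{a_*}2\|\rho\one_{\pm f>0}\|^2$ for both signs. The sum of the two bounds is $2\mu^2\le\lambda^2$. Hence $\cL\ge\frac{\lambda^2}2(1-|\varphi\rangle\langle\varphi|)$. Since $0\le\ps{u,\varphi}\le1$, we have $\|u-\varphi\|^2\le2(1-\ps{u,\varphi}^2)$, and the first estimate follows.

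We have $\EG\|z\|^2\le\EG\|u-\varphi\|^2$ and $\EG\ps{z,\cL z}=s-\ps{\bar u,\cL\bar u}\le s$. Thus $\EG\|\nabla z\|^2\le10s$, which gives the second estimate. Finally, \eqref{eq:GN} implies $\|P_<z\|_4\le C\lambda^{-1/2}\nl z$ and $\|P_>z\|_4\le C\eta\lambda^{-1/2}\nl z$. Dropping $\ps{P_<z,\cL P_<z}\ge0$, we obtain
\[
\ps{z,\cL z}\ge\nl{P_>z}^2-a_*\int\rho\,(2P_<z+P_>z)P_>z\ge\nl{P_>z}^2-C\eta\nl z^2 .\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Sampling}]\label{lem:samp}\mbox{}\\
Let $i\ge0$ and $i+m\le j\le k\le N-m$. For all $p\in\R^2$ and $\nu\ge2$,
\[
\E\big[|\hat\rho_k(p)-\hat\rho_j(p)|^\nu\,\big|\,\cF_i\big]\le C_\nu m^{-\nu/2}.
\]
\end{lemma}

\begin{proof}
Let $Y=m^{-1}\sum_{l=1}^m(e^{-ip\cdot X_{N-m+l}}-e^{-ip\cdot X_{i+l}})$. Then $\hat\rho_k(p)-\hat\rho_j(p)=\E[Y|\cF_k]-\E[Y|\cF_j]$. Given $\cF_i$, the law of the particles is invariant under each exchange $X_{N-m+l}\leftrightarrow X_{i+l}$. We may thus insert independent random signs in the sum without changing its conditional law. The inequalities of Khintchine and Jensen conclude the proof.
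\end{proof}

We also use the compactness of optimizing sequences for~\eqref{eq:GN}, see~\cite{W86,Kwong}: if $v_n\ge0$, $\|v_n\|=1$, $\frac{a_*}2\|v_n\|_4^4=1$ and $\|\nabla v_n\|\to1$, then $v_n\to q$ in $H^1$ up to translations. By scaling and~\eqref{eq:jensen},
\begin{equation}\label{eq:compact}
s\le\theta\lambda^2\quad\Longrightarrow\quad\inf_y\|\sqrt\rho-q_{\lambda,y}\|\le o_\theta(1),
\end{equation}
where $o_\theta(1)$ depends only on $\theta$ and vanishes as $\theta\to0$. In particular, there is a universal $c_0\in(0,1)$ such that
\begin{equation}\label{eq:A}
|\hat\rho(p)|\ge\tfrac12\ \text{ for }|p|\le c_0\lambda,\qquad\text{on the event }\cA=\{s\le c_0\lambda^2\}.
\end{equation}

\subsubsection*{\bfseries Step 3. The correlation energy}

The following is our main estimate.

\begin{proposition}[\textbf{Many-body Gagliardo--Nirenberg inequality}]\label{prop:low}\mbox{}\\
For every $\eps>0$ there are $\eta,c_\eps,C_\eps>0$ such that, for $N$ large enough and every $\Psi$,
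\[
\E\|\nabla u\|^2-\frac a2\E\,w_N(X_1-X_2)\ge\E\Big[c_\eps s+r(\rho)+\Big(\delta_N-\frac{(\kappa+\eps)\ell(\lambda)+C_\eps}N\Big)\lambda^2\Big]-\frac{C_\eps}{N^2}.
\]
\end{proposition}

\begin{proof}
Let $J=\{2m+1,\dots,N-m\}$ and $n=|J|\ge(1-3\eta)N$. We split the fluctuation of the empirical measure of these particles into a martingale and a drift:
\[
\frac1n\sum_{j\in J}\delta_{X_j}-\rho=M+\omega,\qquad M=\frac1n\sum_{j\in J}(\delta_{X_j}-\rho_{j-1}),\qquad\omega=\frac1n\sum_{j\in J}(\rho_{j-1}-\rho).
\]
The potential $V=w_N*(M+\omega)$ is $\cF_{N-1}$-measurable, and $\EG V=0$. By symmetry,
\[
\E\,w_N(X_1-X_2)=\frac1n\sum_{j\in J}\E\ps{u,w_N(\cdot-X_j)u}=\E D(\rho)+\E\ps{u,Vu}.
\]
The left side of the proposition therefore equals
\begin{equation}\label{eq:lhs}
S+\E\big[r(\rho)+\delta_N\lambda^2\big]-\frac a2\E\ps{u,Vu}.
\end{equation}
Let $\Xi=\bar u\,(w_N*M)$. Since $\EG\ps{\bar u,V\bar u}=0$,
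\begin{equation}\label{eq:three}
\E\ps{u,Vu}=\E\big[\one_{\cA^c}\ps{u,Vu}+\one_\cA\ps{z,Vz}\big]+2\E\,\one_\cA\ps{w_N*\omega,\bar uz}+2\E\,\one_\cA\ps{\Xi,z}.
\end{equation}
We estimate these three terms, with the notation $\mathcal N=N^{-1}\E\lambda^2+N^{-2}$.

\smallskip\noindent\emph{The quadratic terms.}
Azuma's inequality for $M$ and Lemma~\ref{lem:samp} for $\omega$ give, for all $\nu\ge2$,
\[
\|\hat V(p)\|_{L^\nu(\PP)}\le C_{\nu,\eta}N^{-1/2}|\hat w_N(p)| .
\]
Let $Z$ be the Hilbert--Schmidt norm of $(-\Delta+N^{-2})^{-1/2}V(-\Delta+N^{-2})^{-1/2}$. Then $Z^2=\ps{V,G_{1/N}^2*V}$, and $G_{1/N}^2$ has a non-negative Fourier transform. By Minkowski's inequality in Fourier space,
\[
\|Z\|_{L^\nu(\PP)}^2\le\frac{C_{\nu,\eta}}N\ps{w_N,G_{1/N}^2*w_N}\le C_{\nu,\eta}\frac{(\log N)^2}N .
\]
Thus $\PP(Z>N^{-1/4})$ decays faster than any power of $N$. On that event we use $\|V\|_\infty\le CN^{2\beta}$, and outside it $\pm V\le N^{-1/4}(-\Delta+N^{-2})$. On $\cA^c$ we have $\EG\|\nabla u\|^2\le Cs$. Together with Lemma~\ref{lem:coer}, this bounds the first term of~\eqref{eq:three} by $CN^{-1/4}S+C_\eta N^{-2}$.

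\smallskip\noindent\emph{The drift.}
The product of two $H^1$ functions lies in $W^{1,4/3}\subset H^{1/2}$. By scaling and~\eqref{eq:jensen}, we get $\|\bar uz\|\le C\nl z$ and $\|P_>(\bar uz)\|\le C\eta\nl z$ on $\cA$. On this event, therefore,
\begin{equation}\label{eq:drift}
|\ps{w_N*\omega,\bar uz}|\le C\eta\big(\nl z^2+\|\omega\|^2\big)+C\eta^{-1}\|P_<(w_N*\omega)\|^2 .
\end{equation}
As $(\rho_k)$ is a martingale in $L^2(\R^2)$, inequality~\eqref{eq:GN} gives
\[
\E\|\omega\|^2\le\E\|\rho_{N-1}-\rho\|^2=\E\|u\|_4^4-\E\|\rho\|^2\le2S/a_* .
\]
In the last term of~\eqref{eq:drift} the cut-off depends on $\cG$, and we replace it by an $\cF_m$-measurable weight. Put $p'=c_0\eta^2p$. By~\eqref{eq:A},
\[
\one_\cA\,\one\big(|p|\le\eta^{-2}\lambda\big)\le16|\hat\rho_m(p')|^2+\one\big(|\hat\rho(p')-\hat\rho_m(p')|\ge\tfrac14\big).
\]
By Lemma~\ref{lem:samp} with $i=0$, the probability of the last event decays faster than any power of $N$, uniformly in $p$. The same lemma with $i=m$ gives $\E[|\hat\omega(p)|^2|\cF_m]\le C/m$. We multiply by $|\hat w_N\hat\omega|^2$ and integrate. Using $|\hat\omega|\le2$ and $\|w_N\|^2\le CN^{2\beta}$ for the last event, we find
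\[
\E\,\one_\cA\|P_<(w_N*\omega)\|^2\le C_\eta\big(N^{-1}\E\|\rho_m\|^2+N^{-2}\big)\le C_\eta\mathcal N .
\]
The second term of~\eqref{eq:three} is thus at most $C\eta S+C_\eta\mathcal N$.

\smallskip\noindent\emph{The martingale.}
Let $\Xi_y=\bar u\,w_N(\cdot-y)$. For any bounded $\cG$-measurable operator $K\ge0$, the orthogonality of martingale increments gives
\[
\EG\ps{\Xi,K\Xi}\le\frac1n\int\rho(y)\ps{\Xi_y,K\Xi_y}\,dy .
\]
Using $2\bar u(x)\bar u(x')\le\rho(x)+\rho(x')$, we have
\begin{align*}
\ps{\Xi_y,G_\lambda*\Xi_y}&\le\|G_\lambda*w_N\|_\infty\,(w_N*\rho)(y),\\
\|P_<\Xi_y\|^2&\le C_\eta\lambda^2\|\Xi_y\|_1^2\le C_\eta\lambda^2\,(w_N*\rho)(y).
\end{align*}
With~\eqref{eq:green} and $D(\rho)\le2\lambda^2/a_*$, this yields
\[
\EG\ps{\Xi,G_\lambda*\Xi}\le\frac{\ell(\lambda)+C}{\pi a_*n}\lambda^2,\qquad\EG\|P_<\Xi\|^2\le\frac{C_\eta\lambda^4}n .
\]
On the other hand, by the Cauchy--Schwarz inequality,
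\[
a|\ps{\Xi,z}|\le(1-\sqrt\eta)\nl{P_>z}^2+\frac{a^2\ps{\Xi,G_\lambda*\Xi}}{4(1-\sqrt\eta)}+\eta\nl z^2+\frac{C\|P_<\Xi\|^2}{\eta\lambda^2}.
\]

\smallskip
We apply Lemma~\ref{lem:coer} and add the three contributions. For large $N$,
\[
\frac a2\E\ps{u,Vu}\le(1-\sqrt\eta+C\eta)S+\frac{a^2\,\E[\ell(\lambda)\lambda^2]}{4\pi a_*(1-\sqrt\eta)(1-3\eta)N}+C_\eta\mathcal N .
\]
It remains to insert this in~\eqref{eq:lhs} and to choose $\eta$ small, with $c_\eps=\sqrt\eta/2$.
\end{proof}

\subsubsection*{\bfseries Step 4. The trap, the rotation and the range of the interaction}

\begin{lemma}[\textbf{Improved diamagnetic inequality}]\label{lem:dia}\mbox{}\\
For every $\eps>0$ there is $\theta>0$ with the following property. If $0\le\Omega\le1$, $\psi\in\Sigma$ and $\nl{|\psi|-q_{\lambda,y}}\le\theta\lambda$ for some $\lambda>0$ and $y\in\R^2$, then $\cT(\psi)\ge(A-\eps)\lambda^{-2}$.
\end{lemma}

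\begin{proof}
Let $u=|\psi|$ and $(D_1,D_2)=\nabla-i\Omega x^\perp$. Write $D_k\psi=(\partial_ku+ij_k)\psi/u$ with $j$ real, all these quantities being zero where $\psi=0$. Then
\[
\cT(\psi)=\|j\|^2+(1-\Omega^2)\|xu\|^2 .
\]
By scaling and Fatou's lemma, $\|xu\|^2\ge(A-\eps)\lambda^{-2}$ for small $\theta$, uniformly in $y$. To bound $j$, let $\zeta\in C_c^\infty$ be real. Since $[D_1,D_2]=-2i\Omega$,
\[
2\Omega\int\zeta u^2={\rm Im}\big(\ps{D_1(\zeta\psi),D_2\psi}-\ps{D_2(\zeta\psi),D_1\psi}\big)=\int(u\nabla\zeta+2\zeta\nabla u)\wedge j .
\]
Completing the square, we get
\[
\|j\|^2\ge\Omega^2\mathcal J_\zeta(u),\qquad\mathcal J_\zeta(u)=4\int\zeta u^2-\|u\nabla\zeta+2\zeta\nabla u\|^2 .
\]
Replacing $(u,\zeta)$ by $\big(\lambda u(\lambda(\cdot-y)),\lambda^{-2}\zeta(\lambda(\cdot-y))\big)$ multiplies $\mathcal J$ by $\lambda^{-2}$, and $\mathcal J_\zeta$ is continuous on $H^1$. It thus suffices to find one $\zeta$ with $\mathcal J_\zeta(q)>A-\eps$. We take $\zeta=\xi/q^2$, where $\xi\in C_c^\infty$ solves $\nabla\xi=-x\vartheta q^2$ for a radial cut-off $\vartheta$. Then
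\[
\mathcal J_\zeta(q)=4\int\xi-\int\frac{|\nabla\xi|^2}{q^2}=\int(2\vartheta-\vartheta^2)|x|^2q^2,
\]
which tends to $A$ as $\vartheta\uparrow1$.
\end{proof}

We now fix a small $\eps>0$, take $\eta$ from Proposition~\ref{prop:low}, and set $t=\EG\cT(\psi)$. For $0<\theta\le\min\{c_0,\eps^2/4\}$ consider the event
\[
\cR=\{\lambda\ge1,\ s\le\theta\lambda^2,\ R\lambda\le\theta\}\in\cG .
\]
On $\cR$, \eqref{eq:compact} provides a $\cG$-measurable point $y$ such that $\|\sqrt\rho-q_{\lambda,y}\|\le o_\theta(1)$. Moreover, $\|\sqrt\rho-\bar u\|^2\le\int(\rho-\bar u^2)=\EG\|z\|^2\le4\theta$ and
\[
\EG\|\nabla(u-q_{\lambda,y})\|^2=s+2\ps{\Delta q_{\lambda,y},\bar u-q_{\lambda,y}} .
\]
Hence $\EG\nl{u-q_{\lambda,y}}^2\le o_\theta(1)\lambda^2$. We can therefore choose $\theta=\theta(\eps)$ so that, on $\cR$ and for large $N$,
\begin{equation}\label{eq:onR}
\EG\nl{u-q_{\lambda,y}}^2\le\eps^2\lambda^2,\qquad t\ge(A-\eps)\lambda^{-2},\qquad r(\rho)\ge(B-\eps)R^2\lambda^4 .
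\end{equation}
The second bound follows from Lemma~\ref{lem:dia} and Markov's inequality. For the third, restrict~\eqref{eq:r} to $|p|\le K\lambda$ with $K=K(\eps)$ large. Then use the expansion~\eqref{eq:taylor} and the fact that $|\hat\rho(\lambda\,\cdot)|$ is uniformly within $o_\theta(1)$ of $|\widehat{q^2}|$.

Outside $\cR$ we claim that $s+t+r(\rho)\ge c_\theta(1+\lambda^2)$. If $\lambda<1$, this follows from $h_\Omega\ge2$, which gives $s+t+\lambda^2\ge2$. If $\lambda\ge1$ and $s>\theta\lambda^2$, it is clear. In the remaining case $R\lambda>\theta$ and~\eqref{eq:A} holds. Since $\hat w$ is continuous, smaller than $1$ away from the origin and vanishes at infinity,
\[
r(\rho)\ge c\lambda^2\int_{|p|\le c_0}\big(1-\hat w(R\lambda p)\big)\,dp\ge c_\theta\lambda^2 .
\]
The claim is proved. The term proportional to $\lambda^2$ in Proposition~\ref{prop:low} is $o(1)(1+\lambda^2)$ uniformly, so it is absorbed outside $\cR$.

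Let $t'=t-(A-\eps)\lambda^{-2}\one_\cR\ge0$. We combine~\eqref{eq:split}, Proposition~\ref{prop:low} and~\eqref{eq:onR}, and absorb $C_\eps N^{-2}$ by means of $g_N\ge N^{-1/2}$. For large $N$, with a new $c_\eps>0$,
\begin{equation}\label{eq:lower}
\boxed{\frac{\ps{\Psi,H_{N,\Omega}\Psi}}N\ge\E\Big[\one_\cR\,(F_N-C\eps g_N)(\lambda)+c_\eps\one_{\cR^c}+c_\eps s+\frac{t'}2\Big].}
\end{equation}

\subsubsection*{\bfseries Step 5. Convergence of the energy and of the profile}

From now on $a_N=a_*-N^{-\alpha}$ and $\Psi=\Psi_N$ is a ground state. Let
\[
b_1=A\lambda_N^{-2},\qquad b_2=BR^2\lambda_N^4,\qquad\ee_N=b_1+b_2 .
\]
We read the following facts from the table in Section~\ref{sec:results}. In all cases $1\le\lambda_N\le N^\beta$ for large $N$, and $|f_N(\lambda_N)|$ is of the order of $\ee_N$. Outside regime III, $\ee_N\to0$ and $\lambda_N^2(\log N)/N=o(\ee_N)$. In regime III, $f_N(\lambda_N)\sim-\ee_N$, $\ell(\lambda_N)\sim\frac12\log N$, and $\lambda_N^2(\log N)/N$ is of the order of $\ee_N$. Thus we always have
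\begin{equation}\label{eq:sizes}
\frac{\lambda_N^2\log N}N=O(\ee_N),\qquad\frac{\lambda_N^2}N\Big(1+\big|\ell(\lambda_N)-\tfrac12\log N\big|\Big)=o(\ee_N).
\end{equation}
Proposition~\ref{prop:up} at $\lambda_N$ then gives $E_N\le f_N(\lambda_N)+o(\ee_N)$.

For the converse, put $x=\lambda^2/\lambda_N^2$. The equation $f_N'(\lambda_N)=0$ yields the identity
\[
\Gamma(\lambda):=f_N(\lambda)-f_N(\lambda_N)=\Big(\frac{b_1}x+b_2\Big)(x-1)^2 .
\]
It implies $g_N(\lambda)+\ee_N(1+x)\le C(\ee_N+\Gamma(\lambda))$. Also $\lambda^2\ell(\lambda)\le\lambda^2\ell(\lambda_N)+\lambda_N^2$, so that $F_N\ge f_N-o(\ee_N)(1+x)$ by~\eqref{eq:sizes}. For small $\eps$ and large $N$ we deduce
\[
F_N-C\eps g_N\ge f_N(\lambda_N)+\tfrac12\Gamma-C'\eps\,\ee_N .
\]
In every regime $c_\eps-f_N(\lambda_N)\ge\ee_N/2$ for large $N$. Hence~\eqref{eq:lower} becomes
\[
E_N-f_N(\lambda_N)+C\eps\,\ee_N\ge\tfrac12\E[\one_\cR\Gamma(\lambda)]+\tfrac12\ee_N\PP(\cR^c)+c_\eps\E s+\tfrac12\E t'\ge0 .
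\]
As $\eps$ is arbitrary, this proves~\eqref{eq:energy}. Comparing with the upper bound, we also get
\begin{equation}\label{eq:apriori}
\PP(\cR^c)\le C\eps,\qquad\E[\one_\cR\Gamma(\lambda)]\le C\eps\,\ee_N,\qquad\E[s+t]\le C_\eps\ee_N .
\end{equation}
By Markov's inequality and~\eqref{eq:onR}, with probability at least $1-C\eps^{1/3}$ the event $\cR$ occurs and
\begin{equation}\label{eq:profile}
|\lambda/\lambda_N-1|\le\eps^{1/3},\qquad\|u-q_{\lambda_N,y}\|_{(\lambda_N)}\le C\eps^{1/3}\lambda_N .
\end{equation}

\subsubsection*{\bfseries Step 6. Reduced density matrices}

It remains to locate the center $y$. An orthogonal change of variables writes $H_{N,\Omega}$ as $h_\Omega$ in the variable $N^{-1/2}\sum_jx_j$, plus an operator in the relative coordinates. For $\Omega<1$, the only ground state of $h_\Omega$ is the Gaussian. Hence $\bar X=N^{-1}\sum_jX_j$ has density $\frac N\pi e^{-N|x|^2}$ and is independent of $X_N-\bar X$. In particular,
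\begin{equation}\label{eq:cm}
\E|\bar X|^2=1/N,\qquad\E\,u(x)^2\le N/\pi .
\end{equation}

\smallskip\noindent\emph{Proof of (b).}
Here $\lambda_N^2\ge cN\log N$. Let $\|f\|=1$ and $\tau>0$. Distinguishing whether $u\le\tau\lambda_N$ or not, we find
\[
\ps{f,\gamma^{(1)}_{\Psi_N}f}\le\E\ps{|f|,u}^2\le2\E\|\min\{u,\tau\lambda_N\}\|^2+\frac2{\tau^2\lambda_N^2}\E\int|f|^2u^2 .
\]
By~\eqref{eq:profile} and~\eqref{eq:cm}, this is at most $2\|\min\{q,\tau\}\|^2+C\eps^{1/3}+C/(\tau^2\log N)$, uniformly in $f$. We let $N\to\infty$ and then $\eps,\tau\to0$.

\smallskip\noindent\emph{Proof of (a).}
Here $\ee_N\to0$. If $w$ is radial and non-increasing, Theorem~\ref{thm:rot} allows us to take $\Omega_N=0$. In both cases we may thus assume $\ee_N^2=o(1-\Omega_N)$. Then~\eqref{eq:apriori} gives
\[
\E\|x\sqrt\rho\|^2=\E|X_1|^2\le\frac{\E t}{1-\Omega_N^2}=o(1/\ee_N).
\]
Let $b=\int x\rho$. This is the conditional expectation of the average of the last $N-2m$ positions. By~\eqref{eq:cm} and symmetry, $\E[X_1\cdot X_2]\le1/(N-1)$, so that $\E|b|^2\le C(1+\E|X_1|^2)/N$. With~\eqref{eq:sizes} and~\eqref{eq:apriori}, we obtain for fixed $\eps$
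\begin{equation}\label{eq:b}
\lambda_N^2\,\E|b|^2\to0,\qquad\E\big[\sqrt s\,\|x\sqrt\rho\|\big]\to0 .
\end{equation}

To compare $y$ with $b$ on $\cR$ we use the decay of $\varphi$. Lemma~\ref{lem:coer}, \eqref{eq:onR} and the triangle inequality give
\[
\|\sqrt\rho-\varphi\|\le2\sqrt s/\lambda\le\eps,\qquad\|\sqrt\rho-q_{\lambda,y}\|\le\eps,\qquad\|\rho-q_{\lambda,y}^2\|\le C\eps\lambda .
\]
For small $\eps$ there is thus a universal $r_0$ such that $\frac{a_*}2\|\rho\one_{|x-y|>r_0/\lambda}\|^2\le\lambda^2/4$. The lowest eigenvalue $e_0$ of $\cL$ is at most $s\le\lambda^2/4$. With $\chi=\min\{(|x-y|-r_0/\lambda)_+,K\}$, the eigenvalue equation and~\eqref{eq:keller} yield
\[
\tfrac12\lambda^2\|\chi\varphi\|^2\le\ps{\chi\varphi,(\cL-e_0)\chi\varphi}=\|\varphi\nabla\chi\|^2\le1 .
\]
Letting $K\to\infty$, we get $\|(x-y)\varphi\|\le C/\lambda$. Since $q$ is radial,
\[
|b-y|\le\Big|\int(x-y)(\varphi^2-q_{\lambda,y}^2)\Big|+\Big|\int(x-y)(\rho-\varphi^2)\Big|\le\frac{C\eps}\lambda+\frac{2\sqrt s}\lambda\big(\|x\sqrt\rho\|+|y|\big).
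\]
Therefore $\lambda|y|\le C\eps+2\lambda|b|+4\sqrt s\,\|x\sqrt\rho\|$ on $\cR$. In view of~\eqref{eq:b}, we may replace $y$ by $0$ in~\eqref{eq:profile} for large $N$. Since $u$ does not depend on $\eps$, and $\E\cT(\psi)\to0$ by~\eqref{eq:apriori}, we conclude that
\begin{equation}\label{eq:prob}
\lambda_N^{-2}\big(\|u-q_{\lambda_N}\|_{(\lambda_N)}^2+\cT(\psi)\big)\to0\qquad\text{in probability.}
\end{equation}

We finally recover the phase. Consider any deterministic normalized sequence $\psi_N$ for which the quantity in~\eqref{eq:prob} tends to zero, and let $\tilde\psi_N=\lambda_N^{-1}\psi_N(\cdot/\lambda_N)$. Then $|\tilde\psi_N|\to q$ in $H^1$ and $\|(\nabla-i\Omega_N\lambda_N^{-2}x^\perp)\tilde\psi_N\|\to1$. The sequence is precompact in $L^2$, and any limit $\tilde\psi$ satisfies $|\tilde\psi|=q$ and $\|\nabla\tilde\psi\|\le\|\nabla q\|$. As $q>0$, its phase is constant, and so $|\ps{q_{\lambda_N},\psi_N}|\to1$. Hence~\eqref{eq:prob} implies
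\[
\ps{q_{\lambda_N},\gamma^{(1)}_{\Psi_N}q_{\lambda_N}}=\E|\ps{q_{\lambda_N},\psi}|^2\to1 .
\]
For $P=|q_{\lambda_N}\rangle\langle q_{\lambda_N}|$ we have $1-P^{\otimes k}\le\sum_{j\le k}(1-P_{x_j})$. Thus $\Tr[P^{\otimes k}\gamma^{(k)}_{\Psi_N}]\to1$, which is equivalent to~\eqref{eq:BEC}. The proof of Theorem~\ref{thm:main} is complete.\qed

\begin{remark}\mbox{}\\
Let us justify Remark~\ref{rem:main}(ii). The second moment of $w$ was used only in Step~1 and in the last bound of~\eqref{eq:onR}. We replace the latter by $r(\rho)\ge0$, and delete the quartic terms from $f_N$, $F_N$ and $g_N$. If $\int|x|w<\infty$, then $r(q_\lambda^2)\le CR\lambda^3$. For $\alpha<\min\{4\beta/5,1\}$ the trial state $q_{\lambda_N}^{\otimes N}$ therefore gives $E_N\le f_N(\lambda_N)+o(\ee_N)$. The rest of the proof is unchanged.\hfill$\diamond$
\end{remark}

\appendix
\section{Extension to the logarithmic window}\label{sec:window}

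For $\beta>3/4$, the passage from regime I to regime III takes place when $a_*-a_N$ is of order $(\log N)/N$. Our bounds locate the point at which the gas becomes self-bound.

\begin{theorem}[\textbf{Threshold for self-binding}]\mbox{}\\
Let $\int|x|^2w<\infty$, $\beta>3/4$, $0\le\Omega_N<1$ and $a_N=a_*-\tau\frac{a_*^2}{4\pi}\frac{\log N}N$. Then
\[
E_N=\begin{cases}
(1+o(1))\sqrt{\dfrac{a_*A}\pi\Big(\tau-\beta+\dfrac14\Big)\dfrac{\log N}N}&\text{if }\tau>\beta-\frac14,\\[10pt]
-N^{2(\beta-\tau)-1+o(1)}&\text{if }\frac12<\tau<\beta-\frac14 .
\end{cases}
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:up} and~\eqref{eq:lower}, for every small $\eps$ and large $N$,
\[
\min\big\{c_\eps,\min(F_N-C\eps g_N)\big\}\le E_N\le\min(F_N+\eps g_N),
\]
where $\lambda=N^\gamma$ ranges over $0\le\gamma\le\beta$. Here
\[
F_N(N^\gamma)=\kappa(\tau-\beta+\gamma)N^{2\gamma-1}\log N+AN^{-2\gamma}+BN^{4\gamma-2\beta}.
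\]
Consider the first case. For $\gamma\le\frac14-\eps$ the trap dominates and $F_N-C\eps g_N\ge cN^{-1/2+2\eps}$. For larger $\gamma$ we bound $\tau-\beta+\gamma$ from below by $\tau-\beta+\frac14-\eps$, drop the last term and minimize the other two. The matching upper bound follows by balancing these two terms, since $N^{1-2\beta}=o(N^{-1/2})$.

In the second case, $F_N-C\eps g_N\ge0$ for $\gamma\ge\beta-\tau+C\eps/\kappa$, and it is at least $-CN^{2\gamma-1}\log N$ otherwise. This gives the lower bound. For the upper bound take $\gamma=\beta-\tau-2\eps/\kappa$. For small $\eps$ it lies in $(\frac14,\beta-\frac12)$, where the first term dominates.
\end{proof}

In the second case the total energy is $-N^{2\beta+o(1)}e^{-8\pi N/a_N}e^{8\pi N/a_*}$. The last factor is the growth $8.567^N$ predicted by Hammer and Son~\cite{HS}. Their prediction concerns zero-range interactions, which we do not treat. In this window we obtain only the exponent of the energy; an equivalent would require the constant that follows the logarithm in Proposition~\ref{prop:low}.

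\end{document}
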